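\documentclass{elsarticle}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\begin{frontmatter}

\title{A short proof of the lower bounds on the number of Dejean words over 5 to 10 letters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kolpakov and Rao determined the growth rate of Dejean words over $k$ letters,
$5\le k\le 10$, to within $0.005$. We derive their lower bounds, with the same
constants, by summing one inequality over a set of words. The proof remains
computer-assisted: it uses one numerical inequality for each alphabet, which we
take from their computation. Their induction is not needed, and neither is the
separate computer enumeration which starts it.
\end{abstract}

\end{frontmatter}

\section{Introduction}

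Let $\Sigma$ be an alphabet of $k\ge 5$ letters. For a word $w$ over $\Sigma$ we
write $|w|$ for its length, $w[i]$ for its $i$-th letter, $w[i:j]$ for the
{\it factor} $w[i]\cdots w[j]$, and $w^-$ for $w$ without its last letter. The
word $w$ has {\it period} $p\ge 1$ if $w[i]=w[i+p]$ whenever both letters exist.
It is {\it prohibited} if it has a period $p$ with $|w|>kp/(k-1)$, and it is a
{\it Dejean word} if none of its factors is prohibited. Two words are
{\it isomorphic} if they differ by a renaming of the letters.

Let $S(n)$ be the number of Dejean words of length $n$. Since
$S(n+n')\le S(n)S(n')$, the {\it growth rate}
$\gamma^{\langle k\rangle}=\lim_{n\to\infty}S(n)^{1/n}$ exists, and
$S(n)\ge(\gamma^{\langle k\rangle})^n$ for all $n$ by Fekete's lemma.

Dejean~\cite{Dej} conjectured that there are infinitely many such words for each
$k\ge5$, and the last cases were settled in~\cite{CR,Rao}. Kolpakov and
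Rao~\cite{KR} proved that $S(n)$ grows exponentially for $5\le k\le 10$, with
lower bounds on $\gamma^{\langle k\rangle}$ which are within $0.005$ of the true
values. Exponential growth was later obtained for other alphabets by explicit
constructions~\cite{TS,CMR,Tun}. These constructions do not aim at sharp bounds,
and we know of no other proof of the bounds of~\cite{KR}.

The proof in~\cite{KR} develops a method of Kolpakov~\cite{Kol}. Words are
weighted by a Perron eigenvector, and the total weight is shown by induction to
grow by a factor $\alpha$ with each new letter. The inductive step combines four
estimates, for four ranges of periods, and ends in a numerical inequality for
$\alpha$. This step applies only to words of more than about $600$ letters.
The induction is therefore started by enumerating all Dejean words of up to $100$
or $150$ letters, and the remaining lengths are left to a modified argument which
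is only indicated.

In this paper we count a slightly larger language, defined by forbidden factors,
for which short words need no special treatment. It exceeds the language of
Dejean words by at most a polynomial factor (Lemma~\ref{near}), and a single
summation bounds its growth rate from below (Proposition~\ref{crit}). We then
show that the numerical inequality of~\cite{KR} alone provides the weights for
this summation (Theorem~\ref{main}). These three steps are our contribution.

The summation is a weighted form of the power series method, which goes back to
Golod and Shafarevich; see~\cite{BG,Och,RS}. Weights depending on a suffix come
from~\cite{Kol,Shur}, and weights subject only to inequalities are used
in~\cite{Ros}. Lemma~\ref{long} is essentially the lemma
of~\cite[Section~2.5]{KR}, with a shorter proof.

We do not give a computer-free proof. Inequality~(\ref{computed}) below and the
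upper bounds in the table are computer results reported in~\cite{KR}, and we have
not recomputed them. Everything else is proved here.

\section{Estimation of the growth rate}

\subsection{General}

Put $\chi(p)=\lfloor p/(k-1)\rfloor+1$. By a {\it $p$-repetition} we mean a word
of length $p+\chi(p)$ with period $p$. It is prohibited, and every prohibited
word begins with a $p$-repetition for some $p$. Call a prohibited word
{\it minimal} if all its proper factors are Dejean words. A minimal word is thus
a $p$-repetition, where $p$ is determined by its length and increases with it.

Fix integers $m>k$ and $P\ge 2m$, and a set $V$ of Dejean words of length $m$,
called {\it states}. A {\it walk} is a word of length at least $m$ whose factors
of length $m$ are states and whose factors of length $m+1$ are Dejean words.
A finite set $R$ of walks of length greater than $m$ is a {\it cover} if it has
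the following property.
\begin{quote}
Let $uh$ be a walk, where $|u|=m$ and $h$ is a minimal $p$-repetition with
$p\le P$. If $u[m]\,h^-$ is a Dejean word, then $uh$ has a suffix in $R$.
\end{quote}
Fix a cover $R$. We will count the set $T$ of walks which contain no word of $R$
and no $p$-repetition with $p>P$. Note that $V\subseteq T$, and that prefixes of
length at least $m$ of words of $T$ belong to $T$.

\subsection{Upper bound for the number of long repetitions}

\begin{lemma}\label{long}
For each walk $w$ and each $c\ge3$ there is at most one word $y$ of length $c$
such that $wy$ is a walk ending in a $p$-repetition with $\chi(p)=c$.
\end{lemma}

\begin{proof}
In a walk, equal letters are at distance at least $k-1$, and no factor of length
$k+1$ has period $k-1$. Name the letters so that $w$ ends in $a_1\cdots a_{k-1}$.
As in Pansiot's encoding~\cite{Pan}, these two rules force $y$ to begin with one
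of the {\it heads}
$$
a_1a_k,\qquad a_ka_1,\qquad a_ka_2a_1 .
$$
Indeed, the first rule leaves two choices for each new letter, and the second
excludes $a_1a_2$ and $a_ka_2a_3$.

Since $c\le p$, the word $y$ also occurs inside $w$, starting at position
$|w|+1-p$. Two different words $y,y'$ would therefore have different periods with
the same value of $\chi$, and would occur in $w$ at positions $i$ and $i+\delta$,
say, with $1\le\delta\le k-2$. The first letter of $y'$ is $a_1$ or $a_k$, so it
also occurs in the head of $y$, at one of the positions $i,i+1,i+2$. These two
occurrences are less than $k-1$ apart, so they coincide. As $\delta\ge1$, the head
of $y'$ starts on the last letter of the head of $y$. Hence $w$ contains one of
$a_1a_ka_1$, $a_1a_ka_2a_1$, $a_ka_1a_k$, $a_ka_2a_1a_k$. This is impossible,
because $k-1\ge4$.
\end{proof}

\subsection{Upper bound for the number of words in $T$}

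A word of $T$ need not be a Dejean word, but its prohibited factors must be
chained to its left end.

\begin{lemma}\label{near}
The set $T$ has at most $k^m(n+1)^P\sum_{j=0}^nS(j)$ words of length $n$.
\end{lemma}

\begin{proof}
Let $w\in T$ have length $n$, and let $w[i+1:n]$ be its longest Dejean suffix.
If $i>m$, then a minimal prohibited factor starts at position $i$.

Suppose that a minimal prohibited factor $h$ starts at a position $j>m$. It is a
$p$-repetition with $p\le P$. Since $R$ is a cover and $w$ avoids $R$, the word
$w[j-1]\,h^-$ is not a Dejean word, although $h^-$ is. So a minimal prohibited
factor of length at most $|h|$ starts at position $j-1$.

Going down from $j=i$, we obtain periods
$1\le q_{m+1}\le\dots\le q_i\le P$ with $w[j]=w[j+q_j]$ for $m<j\le i$; the
sequence is empty if $i\le m$. Thus $w$ can be recovered, from right to left,
from $w[i+1:n]$, this sequence and $w[1:m]$. The sequence is determined by how
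often it takes each of the values $1,\dots,P$, which leaves at most $(n+1)^P$
possibilities.
\end{proof}

\subsection{Getting a lower bound for $\gamma^{\langle k\rangle}$}

Fix $\alpha>1$ and put
$$
z=1/\alpha,\qquad D=\chi(P+1)\ge3,\qquad \theta=\sum_{c\ge D}z^c=\frac{z^D}{1-z}.
$$
We extend a real function $x$ on $V$ to all walks by evaluating it on the last
$m$ letters, and we write $\|x\|=\max_{u\in V}|x(u)|$. For $u\in V$ define
$$
(\Delta x)(u)=\sum_{a\in\Sigma:\ ua\text{ is a walk}}x(ua),
\qquad
(Bx)(u)=\sum_{y:\ uy\in R}z^{|y|}x(uy).
$$
Both operators are linear and preserve inequalities between functions.

\begin{proposition}\label{crit}
Suppose that a function $x\ge0$ on $V$, not identically zero, satisfies
\begin{equation}\label{cert}
z\Delta x\ \ge\ x+Bx+\theta\|x\|
\end{equation}
at every state where $x$ is positive. Then $\gamma^{\langle k\rangle}\ge\alpha$.
\end{proposition}

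\begin{proof}
Delete the states where $x=0$, and the words of $R$ which contain them. What
remains of $R$ is a cover, $\Delta x$ is unchanged and $Bx$ does not increase.
So we may assume that $x>0$ and that (\ref{cert}) holds everywhere.

Suppose that $\gamma^{\langle k\rangle}<\alpha$. Then $\sum_{w\in T}z^{|w|}$
converges by Lemma~\ref{near}, and so do all the series below. We have
$$
\sum_{w\in T}z^{|w|}\,z(\Delta x)(w)=\sum_{v}z^{|v|}x(v),
$$
where $v$ runs over the walks with $v^-\in T$. Each such $v$ is of at least one of
three kinds.

a) $v\in T$. These words contribute strictly less than
$\sum_{w\in T}z^{|w|}x(w)$, because the words of length $m$ are missing.

b) $v$ ends in a word $uy\in R$, where $|u|=m$. Then $v=wy$ for a word $w\in T$
ending in $u$. These words contribute at most $\sum_{w\in T}z^{|w|}(Bx)(w)$.

c) $v$ ends in a $p$-repetition with $p>P$. Then $v=wy$ with $|y|=\chi(p)\ge D$,
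and $w\in T$ because $|w|\ge p>m$. By Lemma~\ref{long}, $v$ is determined by $w$
and $|y|$. These words contribute at most $\sum_{w\in T}z^{|w|}\theta\|x\|$.

Therefore
$$
\sum_{w\in T}z^{|w|}\,z(\Delta x)(w)
<\sum_{w\in T}z^{|w|}\bigl(x(w)+(Bx)(w)+\theta\|x\|\bigr),
$$
which contradicts~(\ref{cert}).
\end{proof}

\section{Results}

\subsection{The numerical data}

The parameters and bounds in the following table are those of~\cite{KR}.

\begin{center}
\begin{tabular}{|c||c|c|c|c||c|c|}
\hline
$k$ & $m$ & $|V|/k!$ & $p_1$ & $P$ & lower bound & upper bound\\
\hline\hline
5 & 50 & 5287 & 183 & 600 & 1.153811 & 1.157895\\
6 & 33 & 1926 & 125 & 500 & 1.223437 & 1.224695\\
7 & 28 & 318 & 126 & 600 & 1.236409 & 1.236899\\
8 & 18 & 31 & 119 & 600 & 1.234725 & 1.234843\\
9 & 20 & 42 & 123 & 600 & 1.246659 & 1.246678\\
10 & 22 & 55 & 122 & 600 & 1.239287 & 1.239308\\
\hline
\end{tabular}
\end{center}

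Here $V$ consists of the words of length $m$ which occur in some two-sided
infinite word whose factors of length $m+1$ are all Dejean words. We take
$R=R_1\cup\dots\cup R_P$, where
\begin{itemize}
\item for $p\le p_1$, the set $R_p$ consists of the walks $ah$ such that $a$ is a
letter, $h$ is a minimal $p$-repetition and $ah^-$ is a Dejean word;
\item for $p>p_1$, the set $R_p$ consists of the walks of length
$p+\max(m,\chi(p))$ which end in a $p$-repetition.
\end{itemize}
This is a cover, since a walk $uh$ as in the definition has a suffix in $R_p$.

The computation of~\cite{KR} finds $r>1$ and a function $x>0$, constant on
isomorphism classes, with $\Delta x=rx$. Let $\mu=\max x/\min x$ and
$b=P+\chi(P)-m-1$. For $0\le d\le b$ put
$$
\omega_d(u)=\sum_{p\le P}\ \sum_{uy\in R_p,\ |y|=d+1}x(uy).
$$
Starting from $\nu_{-1}=0$, the computation takes for $\rho_d$ the minimum of
$(\omega_d+\Delta\nu_{d-1})/x$ and sets
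$\nu_d=\omega_d+\Delta\nu_{d-1}-\rho_dx$. At the last step $d=b$ it takes the
maximum instead, and we set $\nu_b=0$. All we need to know is that
\begin{equation}\label{rec}
\rho_d\ge0,\qquad \nu_d\ge0,\qquad
\omega_d+\Delta\nu_{d-1}\le\rho_dx+\nu_d\qquad(0\le d\le b).
\end{equation}
The result of the computation~\cite[Sections~2.6 and~3]{KR} is that, for each row
of the table, a number $\alpha$ not less than the lower bound satisfies
\begin{equation}\label{computed}
r-\sum_{d=0}^b\frac{\rho_d}{\alpha^d}-\frac{\mu}{\alpha^{D-2}(\alpha-1)}\ \ge\ \alpha .
\end{equation}

For comparison with~\cite{KR}, our $V$, $P$ and $D-2$ are called there
$\hat{\cal F}(m)$, $p_2$ and $q$. On functions constant on isomorphism classes,
$\Delta$ acts as the matrix $\Delta_m$, and $\omega_d$ is the vector
$(\omega_l(d))_l$ of Section~2.4 there.\footnote{Two points of notation
in~\cite{KR} must be read as the surrounding formulas require. The multiplicities
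$\zeta$ count prefixes up to isomorphism, and the argument of $\eta'_l$ is shifted
by $m+1$, as in the limits of summation $a$ and $b$. Section numbers refer to the
arXiv version.} For $p\le p_1$, the set $R_p$ is the union of the sets
$X^{(w)}_{p,t}$ of Section~2.2. For $p>p_1$, its words are those counted by the
matrix powers of Section~2.3. If $\chi(p)\le m$, they are the paths of $p$ steps
between two states with the same last $\chi(p)$ letters. If $\chi(p)>m$, they
correspond to closed paths of $p$ steps, whose first $\chi(p)-m$ steps spell the
repeated block.

\subsection{The bounds}

\begin{theorem}\label{main}
For $5\le k\le10$, the growth rate $\gamma^{\langle k\rangle}$ is at least the
lower bound in the table.
\end{theorem}

\begin{proof}
Take $\alpha$ satisfying~(\ref{computed}), and put
$\rho=\sum_dz^{d+1}\rho_d$ and $g=\sum_dz^{d+1}\nu_d\ge0$. We show that the
positive part of $f=x-g$ satisfies the hypothesis of Proposition~\ref{crit}.

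Multiplying (\ref{computed}) by $z$ gives $zr\ge1+\rho+\mu\theta$. Since
$\mu x\ge\|x\|$, it follows that
$$
z\Delta x\ \ge\ x+\rho x+\theta\|x\| .
$$
Multiply the last inequality of (\ref{rec}) by $z^{d+1}$ and sum over $d$. Since
$Bx\le\sum_dz^{d+1}\omega_d$ and $\nu_{-1}=\nu_b=0$, we get
$$
z\Delta g\ \le\ g+\rho x-Bx .
$$
Subtraction yields
\begin{equation}\label{diff}
z\Delta f\ \ge\ f+Bx+\theta\|x\| .
\end{equation}

Let $\lambda$ be the maximum of $f/x$, attained at a state $u$. If
$\lambda\le0$, then $zr\ge1$ gives
$$
z(\Delta f)(u)\le\lambda zr\,x(u)\le\lambda x(u)=f(u),
$$
contrary to~(\ref{diff}). So $f^+=\max(f,0)$ is not identically zero. Moreover
$f\le f^+\le x$. At every state where $f>0$, inequality (\ref{diff}) therefore gives
$$
z\Delta f^+\ \ge\ z\Delta f\ \ge\ f^++Bf^++\theta\|f^+\| .
$$
By Proposition~\ref{crit}, $\gamma^{\langle k\rangle}\ge\alpha$.
\end{proof}

In particular $S(n)\ge1.15^n$ for all $n$ and all $5\le k\le10$. The upper bounds
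in the table are growth rates of regular languages containing the Dejean words.
The largest gap between the two columns is $0.004084$, at $k=5$, so each of the six
growth rates is determined to within $0.005$.

\section{Conclusion}

Proposition~\ref{crit} holds for every $k\ge5$, and reduces a lower bound on
$\gamma^{\langle k\rangle}$ to one finite system of inequalities, with no initial
values to check. The eigenvector and the numbers $\rho_d$ were needed only to
extract a solution of this system from the published data. A new computation
could look for a solution of~(\ref{cert}) directly. Whether a solution exists for
every $k\ge5$, and whether one can be described without a computer, we do not know.

\end{document}
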